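# Stress tensor sum rules at finite momentum in arbitrary dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact sum rules for the stress tensor spectral functions of a thermal conformal field theory in $d\ge3$ dimensions, valid at every spatial momentum $k$. In each of the shear, vector and sound channels we integrate, over the invariant mass, the difference between the spectral functions at momentum $k$ and at rest. The result is $(\epsilon+P)k^2$ times a fixed multiple of the conformal collider coefficient of that channel. These rules need no vacuum subtraction, no hydrodynamic input and no restriction on relevant or marginal scalars. They determine $t_2$ and $t_4$ separately and obey sharp causality bounds. They also extend to Yang–Mills theory and QCD, where the condensates cancel. Finally we extend the known zero momentum shear sum rule to all momenta and obtain an infinite family of theory independent sum rules.

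## 1 Introduction

Few properties of real time correlators at finite temperature are known exactly, and sum rules are among the most useful of them. Causality relates a moment of the spectral function to the high frequency behaviour of the retarded correlator. The operator product expansion (OPE) expresses that behaviour through equilibrium expectation values.

For the stress tensor this was carried out by Romatschke and Son [1], and holographically in general dimension in [2]. Chowdhury, David and Prakash [3] obtained the shear sum rule of a general conformal field theory (CFT),

$$
\frac1\pi\int_{-\infty}^\infty\frac{d\omega}{\omega}\,\delta\rho^{xy,xy}(\omega,0)=\mathcal S,\qquad
\mathcal S=\left[\frac{d(d-1)}{2(d+1)}-\frac{(d-3)\,t_2}{2(d-1)}-\frac{(d^2-3d-2)\,t_4}{(d-1)(d+1)^2}\right]P. \tag{1.1}
$$

Here $\delta\rho$ is the vacuum subtracted spectral function, $P$ is the pressure, and $t_2,t_4$ are the Hofman–Maldacena parameters of the stress tensor three point function [4]. The formula was checked in higher derivative gravity in [5].

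This sum rule has three limitations.

- It holds at zero momentum and uses hydrodynamics to fix the static correlator. Sum rules in the vector and sound channels were left open in [3].
- It measures only one combination of $t_2$ and $t_4$.
- It requires that no scalar of dimension $\Delta\le d$ in the OPE has a thermal expectation value. This excludes the 3d Ising model, where extra subtractions are needed [6]. In Yang–Mills theory the trace anomaly causes a similar difficulty [7,8].

In this paper we remove all three. Take the momentum along $z$, and let $a,b$ run over the $d-2$ transverse directions $x,y,\dots$. Set

$$
s=\omega^2-k^2,\qquad w=\epsilon+P,\qquad \lambda=\frac{d-2}{d-1}.
$$

The shear, vector and sound spectral functions are

$$
\rho_0=\rho^{xy,xy},\qquad \rho_1=\rho^{xz,xz}-\rho^{xt,xt},\qquad \rho_2=\frac1{2\lambda}\sum_{a,b}\rho^{aa,bb}. \tag{1.2}
$$

For $d=3$ the first is absent. In a CFT all three reduce to the spectral function of (1.1) at $k=0$. We compare different momenta at equal $s$, and define

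$$
I_i(k)=\lim_{\Lambda\to\infty}\frac1\pi\int_{-k^2}^\infty ds\;e^{-s/\Lambda^2}\big[\rho_i(s,k)-\rho_i(s,0)\big], \tag{1.3}
$$

with $\rho_i(s,0)=0$ for $s<0$. The exponential can be dropped whenever the integral converges without it. Our main result is that, for every $k$,

$$
\boxed{\;I_0=\frac{d\,\mathcal C_0}{2(d+1)}\,wk^2,\qquad I_1=-\frac{\mathcal C_1}{2(d+1)}\,wk^2,\qquad I_2=\frac{\mathcal C_2}{d^2-1}\,wk^2\;} \tag{1.4}
$$

where the $\mathcal C_i$ are the conformal collider coefficients [4,9],

$$
\mathcal C_0=1-\frac{t_2}{d-1}-\frac{2t_4}{d^2-1},\qquad \mathcal C_1=\mathcal C_0+\frac{t_2}2,\qquad \mathcal C_2=\mathcal C_0+\lambda\,(t_2+t_4). \tag{1.5}
$$

The result holds whatever scalar operators the theory contains.

Our second result extends (1.1) itself. For every $k\ne0$,

$$
\frac1\pi\int_{-\infty}^\infty\frac{d\omega}{\omega}\,e^{-s/\Lambda^2}\rho^{xz,xz}(\omega,k)=\mathcal S+K(\Lambda)+o(1),\qquad K(\Lambda)=\sum_{\Delta_{\mathcal O}\le d}\kappa_{\mathcal O}\langle\mathcal O\rangle\,\Lambda^{d-\Delta_{\mathcal O}}. \tag{1.6}
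$$

The sum runs over the identity and scalar primaries, and the numbers $\kappa_{\mathcal O}$ depend neither on $k$ nor on the state. Under the assumption of [3] on scalars, vacuum subtraction removes $K$. The right hand side is then $\mathcal S$ at all momenta, and hydrodynamics is not used.

Several ingredients come from earlier work. The collider coefficients are known to control the light cone singularities of the stress tensor term in the OPE [3,10,11]. That term has been computed in all channels for $d=4$ [12,13]. In deep inelastic sum rules [11] these coefficients emerge at large spacelike virtuality, whereas (1.4) is exact at any momentum. Finite momentum sum rules for currents were derived in [14]. The momentum dependence of the OPE was used to isolate spinning operators in the study of vector mesons in nuclear matter [15]. Its relation to spin is developed for scalar and current correlators in [13,16,17]. The exponential weight is the Borel transform of [18]. To our knowledge (1.4), (1.6) and the sum rules (6.3)–(6.5) below are new.

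Section 2 derives (1.4) and (1.6), and section 3 checks them in holography. Section 4 gives the causality bounds. Section 5 contains applications, including gauge theories. Section 6 treats the energy density correlator and higher moments, and section 7 concludes. The appendices contain the Ward identity algebra and the matching to $t_2,t_4$.

## 2 The sum rules in conformal field theories

We use the mostly plus metric. The state is stationary, homogeneous and isotropic, with

$$
t^{\mu\nu}\equiv\langle T^{\mu\nu}\rangle=P\eta^{\mu\nu}+w\,u^\mu u^\nu,\qquad u=\partial_t.
$$

Chemical potentials are allowed. The retarded correlator is defined by the response to a metric perturbation $h_{\mu\nu}e^{iq\cdot x}$ with $q^\mu=(\omega,k\hat z)$,

$$
\delta\langle\sqrt{-g}\,T^{\mu\nu}\rangle=\tfrac12G^{\mu\nu,\rho\sigma}h_{\rho\sigma}.
$$

It equals the Fourier transform of $i\theta(t)\langle[T,T]\rangle$ up to real contact terms. We write $G[h,h']=h_{\mu\nu}G^{\mu\nu,\rho\sigma}h'_{\rho\sigma}$. The combinations of components in (1.2) are denoted $G_i$, so that $\rho_i={\rm Im}\,G_i$.

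We make three standard assumptions.

1. **Causality.** At fixed $k$, $G$ is holomorphic for ${\rm Im}\,\omega>0$ and polynomially bounded in $|\omega|$ and $1/{\rm Im}\,\omega$.
2. **The OPE.** As $|\omega|\to\infty$ in any closed sector of the upper half plane, $G$ has an asymptotic expansion $\sum C_{\mathcal O}(q)\langle\mathcal O\rangle$. The coefficients are Lorentz covariant, symmetric under exchange of the two stress tensors, and scale as $|q|^{d-\Delta_{\mathcal O}}$ up to logarithms. Finitely many operators lie below any given dimension.
3. **Unitarity and a unique stress tensor.** Operators of spin $\ell\ge1$ have $\Delta\ge d-2+\ell$, and $T_{\mu\nu}$ is the only spin two operator with $\Delta=d$.

The first two also underlie (1.1).

### 2.1 Moments of the spectral function

Let $F(\omega)$ satisfy assumption 1 and $F(-\bar\omega)=\overline{F(\omega)}$, as the $G_i$ do. Define

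$$
M_k[F]=\frac1\pi\int_{-\infty}^\infty d\omega\;\omega\,e^{-s/\Lambda^2}\,{\rm Im}\,F(\omega+i0).
$$

The upper half $\omega$ plane maps onto the $s$ plane cut along $[-k^2,\infty)$. Since ${\rm Re}\,F$ is even in $\omega$, $M_k$ is a contour integral around this cut. For $\Lambda>k$ we deform the contour and obtain

$$
M_k[F]=\frac1{2\pi i}\int_{\Lambda^2\gamma}ds\;e^{-s/\Lambda^2}F. \tag{2.1}
$$

The contour $\gamma$ comes in along $\arg s=-\pi/4$, follows the unit circle through $-1$, and leaves along $\arg s=\pi/4$. It is the same for every $k$, and for large $\Lambda$ the contour $\Lambda^2\gamma$ lies where assumption 2 applies.

Rescaling $s$ by $\Lambda^2$, Hankel's formula and dominated convergence give

$$
M_k[(-s)^\alpha]=\frac{\Lambda^{2\alpha+2}}{\Gamma(-\alpha)},\qquad M_k[o(1/s)]=o(1). \tag{2.2}
$$

In particular polynomials give zero and $1/s$ gives $-1$. No information about low frequencies has been used.

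### 2.2 Momentum dependence of the OPE

Only symmetric traceless operators that are not total derivatives can have expectation values in our state. For spin $\ell$ the expectation value is proportional to $u^{\mu_1}\cdots u^{\mu_\ell}$ minus traces.

The combinations (1.2) are chosen to be invariant under boosts in the $(t,z)$ plane. Boost $q$ to $(\sqrt s,0)$, so that $u$ becomes $(\omega,-k)/\sqrt s$. The contribution of $\mathcal O$ to $G_i$ is then a homogeneous polynomial of degree $\ell$ in $\omega/\sqrt s$ and $k/\sqrt s$, with coefficients that depend only on $s$.

This polynomial is even in $k$, by a rotation through $\pi$ in the $(x,z)$ plane. Exchange symmetry makes it even under $q\to-q$. The complex boost that reverses $t$ and $z$ converts this into evenness under $u\to-u$. Hence odd spins do not contribute. Using $\omega^2/s=1+k^2/s$, an even spin contributes

$$
G_i\big|_{\mathcal O}=\sum_{j=0}^{\ell/2}c_j(s)\Big(\frac{k^2}{s}\Big)^j,\qquad c_j(s)=O\big(|s|^{(d-\Delta)/2}\big)\ \text{up to logarithms}. \tag{2.3}
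$$

All terms with $j=0$ cancel in $G_i(s,k)-G_i(s,0)$. This removes the vacuum and every scalar exactly. By assumption 3, every remaining operator other than $T_{\mu\nu}$ has $\Delta>d$ and contributes $o(1/s)$. Therefore

$$
G_i(s,k)-G_i(s,0)=r_i\,Y+o(1/s),\qquad Y\equiv\frac{wk^2}{s}, \tag{2.4}
$$

where the numbers $r_i$ come from the stress tensor term. Equations (2.1) and (2.2) now show that the limit (1.3) exists, and that

$$
I_i=-r_i\,wk^2. \tag{2.5}
$$

### 2.3 High frequency behaviour and the Hofman–Maldacena coefficients

We find the stress tensor term $G^T$ from the Ward identities, without any Fourier transform. Diffeomorphism and Weyl invariance give, for any $h$ and $\xi$,

$$
G[h,q\xi+\xi q]=2(q\cdot\xi)\,{\rm tr}(ht)-4\,\xi\cdot h\cdot t\cdot q,\qquad G[h,\eta]=-2\,{\rm tr}(ht). \tag{2.6}
$$

The same identities hold with the two arguments exchanged. We use a scheme in which the trace anomaly has no term linear in $h$.

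The right hand sides of (2.6) belong to $G^T$, and all other OPE terms obey the homogeneous identities. The term $G^T$ contains no logarithm. The coefficient of a logarithm would be a constant tensor transverse to every $q$, and so vanishes.

It remains to fix $G^T$ on polarizations $H$ that are traceless and transverse to $q$. Under the little group $SO(d-1)$ of $q$, the tensor $t$ splits into a scalar, a vector and a traceless tensor. The symmetric square of $H$ contains the scalar once, no vector, and the traceless tensor at most once. Since $G^T$ has degree zero in $q$,

$$
G^T[H,H]=A\,\frac{q\cdot t\cdot q}{q^2}\,{\rm tr}H^2+B\,{\rm tr}(HtH) \tag{2.7}
$$

with constants $A$ and $B$. For $d=3$ the two structures are proportional.

Let $n=(k,\omega\hat z)/\sqrt s$, and let $\delta_\perp$ be the metric on the transverse directions. We choose

$$
H_0=e_xe_y+e_ye_x,\qquad H_1=e_xn+ne_x,\qquad H_2=\frac{\delta_\perp-(d-2)\,nn}{d-1}.
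$$

Appendix A shows that (2.6) implies the exact relations

$$
G[H_0,H_0]=4G_0,\qquad G[H_1,H_1]=4(G_1-\epsilon-Y),\qquad G[H_2,H_2]=2\lambda G_2+3\lambda^2(\epsilon-Y). \tag{2.8}
$$

Now $q\cdot t\cdot q/q^2=-(\epsilon+Y)$ and $n\cdot t\cdot n=P+Y$. The pairs $({\rm tr}H^2,{\rm tr}HtH)$ for the three polarizations are $(2,2P)$, $(2,2P+Y)$ and $(\lambda,\lambda P+\lambda^2Y)$. Substituting (2.7) in (2.8) gives

$$
G_0^T=-P-\mathcal S+r_0Y,\qquad G_1^T=\epsilon-P-\mathcal S+r_1Y,\qquad G_2^T=-\tfrac32\lambda\epsilon-P-\mathcal S+r_2Y, \tag{2.9}
$$

where

$$
r_0=-\frac A2,\qquad r_1=r_0+1+\frac B4,\qquad r_2=r_0+\frac\lambda2(B+3).
$$

For the moment $\mathcal S$ is only an abbreviation for $-P+\frac12(A\epsilon-BP)$. Eliminating $A$ and $B$, with $\epsilon=(d-1)P$, we find

$$
(d-1)r_2-2(d-2)r_1+(d-3)r_0=-\frac{d-2}2,\qquad \mathcal S=\big[1-(d-3)r_0-2r_1\big]P. \tag{2.10}
$$

Note that $r_0$ drops out for $d=3$.

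The stress tensor term of the OPE is linear in $\langle TTT\rangle/C_T$ [19], so the $r_i$ are affine functions of $t_2$ and $t_4$. The parity odd structure of $d=3$ does not enter, because the $G_i$ are invariant under $x\to-x$. Three non-collinear theories therefore determine the $r_i$. Appendix B uses the free scalar, the free fermion and Einstein gravity, and finds

$$
r_0=-\frac{d\,\mathcal C_0}{2(d+1)},\qquad r_1=\frac{\mathcal C_1}{2(d+1)},\qquad r_2=-\frac{\mathcal C_2}{d^2-1}. \tag{2.11}
$$

Together with (2.5), this proves (1.4).

Inserting (2.11) in (2.10) gives

$$
\mathcal S=\Big[1+\frac{d(d-3)\,\mathcal C_0-2\,\mathcal C_1}{2(d+1)}\Big]P.
$$

By (1.5) this is exactly the expression in (1.1), which we have thus recovered independently.

### 2.4 The shear sum rule at all momenta

For $k\neq0$ the Ward identities give (appendix A)

$$
F_1\equiv\frac{G^{xt,xt}+\epsilon}{k^2}=\frac{G^{xz,xz}+P}{\omega^2}=\frac{G_1-\epsilon+P}{s}. \tag{2.12}
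$$

Thus $\rho^{xz,xz}/\omega=\omega\rho^{xt,xt}/k^2$, which also defines the integrand of (1.6) at $\omega=0$. The left hand side of (1.6) is $M_k[F_1]$.

A scalar $\mathcal O$ contributes $\frac12c_{\mathcal O}(s)\langle\mathcal O\rangle\,{\rm tr}H^2$ to $G[H,H]$. It therefore contributes the same function $c_{\mathcal O}(s)\langle\mathcal O\rangle$ to each $G_i$. With (2.9),

$$
F_1=\frac1s\sum_{\Delta_{\mathcal O}\le d}c_{\mathcal O}(s)\langle\mathcal O\rangle-\frac{\mathcal S}{s}+o(1/s). \tag{2.13}
$$

Here $c_{\mathcal O}\propto(-s)^{(d-\Delta)/2}$. A factor $\log(-s)$ can occur only if its coefficient is a polynomial in $q$, which requires $(d-\Delta)/2$ to be an integer not less than two. In either case $M_k[c_{\mathcal O}/s]$ is a pure power $\kappa_{\mathcal O}\Lambda^{d-\Delta}$, independent of $k$. This proves (1.6).

Momentum conservation has taken the place of hydrodynamics in this argument. The sum rule therefore holds in states that do not relax as a fluid, such as a free gas.

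## 3 Check from holography

The matching in appendix B uses only the shear channel of the black brane. The vector channel is an independent test of (2.9) and (2.11). The metric is

$$
ds^2=\frac1{\zeta^2}\Big(-f\,dt^2+d\vec x^{\,2}+\frac{d\zeta^2}{f}\Big),\qquad f=1-\frac{\zeta^d}{\zeta_h^d},\qquad P=\frac1{2\kappa^2\zeta_h^d}. \tag{3.1}
$$

The perturbations $h^x{}_t$ and $h^x{}_z$ form a Kaluza–Klein gauge field. Let $E\propto kh^x{}_t+\omega h^x{}_z$ be its field strength, normalized to one at the boundary. After solving the radial constraint, the on-shell action gives

$$
F_1=\frac1{2\kappa^2}\int d\zeta\,\zeta^{1-d}\left[\frac{E'^2}{k^2-\omega^2/f}+\frac{E^2}{f}\right], \tag{3.2}
$$

up to temperature independent counterterms.

The stress tensor term is the first order term in $\zeta_h^{-d}$. Because the action is stationary, it is enough to vary $f$ and to use the pure AdS solution $E=\varphi(Q\zeta)$, where $Q^2=-s$. With $\varphi$, $J_1$ and $J_2$ given in (B.2),

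$$
F_1^T=P\left(\frac{\omega^2J_2}{Q^4}+\frac{J_1}{Q^2}\right)=-\frac{d(d-1)P}{2(d+1)}\,\frac1s+\frac1{2(d+1)}\,\frac{wk^2}{s^2}.
$$

The first term confirms (1.6) at arbitrary $k$, and the second confirms $I_1$, both at $t_2=t_4=0$.

There are two tests away from the Einstein point. Our value of $\mathcal S$ agrees with [3,5] for all $t_2,t_4$. Also, a four dimensional gauge field has $\mathcal C_0=5/2$, so (2.11) predicts $r_0=-1$. This matches the momentum dependence of the gluon coefficient in equation (3.4e) of [7].

## 4 Sum rules, Hofman–Maldacena variables and causality bounds

It is convenient to normalize the three integrals as

$$
X_0=\frac{2(d-3)}{d-2}\frac{I_0}{wk^2},\qquad X_1=-\frac{4I_1}{wk^2},\qquad X_2=\frac{2(d-1)}{d-2}\frac{I_2}{wk^2},
$$

with $X_0=0$ for $d=3$. The first relation in (2.10) and the collider bounds $\mathcal C_i\ge0$ [4,9,20] become

$$
X_0+X_1+X_2=1,\qquad X_i\ge0. \tag{4.1}
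$$

For $w>0$ this gives, at every momentum,

$$
0\le I_0\le\frac{d-2}{2(d-3)}\,wk^2,\qquad -\frac14\,wk^2\le I_1\le0,\qquad 0\le I_2\le\frac{d-2}{2(d-1)}\,wk^2. \tag{4.2}
$$

The free scalar has $X_2=1$, the free fermion has $X_1=1$, and the free $(d/2-1)$-form in even $d$ has $X_0=1$. So the bounds are sharp, with the upper bound on $I_0$ attained in even dimensions. In a free theory the $X_i$ are the fractions of $C_T$ carried by the three types of field.

The second relation in (2.10) reads

$$
\mathcal S=\Big(\frac d2X_0+\frac12X_1+X_2\Big)P. \tag{4.3}
$$

The bounds of [3] follow at once: $P/2\le\mathcal S\le dP/2$ for $d>3$, and $P/2\le\mathcal S\le P$ for $d=3$. They are one projection of (4.1).

The sum rules (1.4) can also be inverted, through

$$
t_2=2(\mathcal C_1-\mathcal C_0),\qquad t_2+t_4=(\mathcal C_2-\mathcal C_0)/\lambda.
$$

The spectral functions at rest and at one nonzero momentum thus determine the normalized parity even three point function. For $d\ge4$ they give a necessary and sufficient test of $t_2=t_4=0$, while (1.1) selects only a line in the $(t_2,t_4)$ plane.

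## 5 Applications

### 5.1 $d=3$

Write the parity even part of $\langle TTT\rangle$ as $n_s$ copies of the real scalar structure and $n_f$ copies of the Majorana structure. Then

$$
I_1=-\frac{n_f}{n_s+n_f}\,\frac{wk^2}4,\qquad I_2=\frac{n_s}{n_s+n_f}\,\frac{wk^2}4.
$$

These hold in the Ising and $O(N)$ models without any knowledge of the thermal expectation value of the relevant singlet. The Ising values $n_s\approx0.9334$ and $n_f\approx0.0131$ of [21] give

$$
I_1\approx-0.0035\,wk^2,\qquad I_2\approx0.2465\,wk^2.
$$

For large $N$ Chern–Simons theory with fundamental fermions one has $n_s:n_f=\sin^2\frac\theta2:\cos^2\frac\theta2$, where $\theta$ is $\pi$ times the 't Hooft coupling [3,22]. Hence $I_1=-\frac14\cos^2\frac\theta2\;wk^2$ and $I_2=\frac14\sin^2\frac\theta2\;wk^2$.

### 5.2 $d=4$

The ratio of central charges is linear in the $X_i$, and is fixed by its free field values:

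$$
\frac ac=\frac{31}{18}X_0+\frac{11}{18}X_1+\frac13X_2.
$$

It is therefore given by thermal spectral integrals. In $\mathcal N=4$ Yang–Mills theory at any nonzero coupling and any number of colours,

$$
(I_0,I_1,I_2)=\Big(\frac25,\,-\frac1{10},\,\frac1{15}\Big)\,wk^2.
$$

### 5.3 Yang–Mills theory and QCD

Sections 2.1 and 2.2 did not use tracelessness of $T_{\mu\nu}$ or the relation $\epsilon=(d-1)P$. Masses and running couplings are Lorentz scalars, so they only modify the functions $c_j(s)$ in (2.3). Assume that the renormalization group improved OPE satisfies assumption 2. Then (2.4) holds, with $r_iw$ replaced by the $s\to\infty$ limit of the spin two terms of dimension four.

In QCD these operators are the traceless gluon and quark stress tensors. By asymptotic freedom their coefficients $(r_0,r_1,r_2)$ tend to the free values $(-1,0,0)$ and $(0,\frac14,0)$. With $N_f$ flavours, their shares of $w$ tend to $16/(16+3N_f)$ and $3N_f/(16+3N_f)$ [23]. Therefore, at any temperature,

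$$
I_0=\frac{16}{16+3N_f}\,(\epsilon+P)k^2,\qquad I_1=-\frac{3N_f}{4(16+3N_f)}\,(\epsilon+P)k^2,\qquad I_2=0. \tag{5.1}
$$

For pure $SU(N)$ Yang–Mills theory, $I_0=(\epsilon+P)k^2$ and $I_1=I_2=0$.

The gluon and quark condensates do not depend on $k$ at fixed $s$, and neither do the contact terms discussed in [7,8]. They cancel identically in (5.1). The limit $\Lambda\to\infty$ is approached only logarithmically in these theories.

## 6 Sum rules in other channels and higher moments

We now return to conformal theories.

### 6.1 The energy density correlator

The Ward identities give the exact relation (appendix A)

$$
G^{tt,tt}=\epsilon-\frac{wk^2}{s}+\frac{k^4}{s^2}\big[2\lambda G_2+4(d-2)P\big]. \tag{6.1}
$$

By (2.9), its stress tensor term is

$$
G^{tt,tt}\big|_T=\epsilon-\frac{wk^2}{s}+\lambda(w-2\mathcal S)\frac{k^4}{s^2}-\frac{2\lambda\,\mathcal C_2}{d^2-1}\frac{wk^6}{s^3}. \tag{6.2}
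$$

The second term is the usual $f$-sum rule. For Einstein gravity the coefficient of the last term has magnitude $\frac38P$, $\frac{16}{45}P$ and $\frac{48}{175}P$ in $d=3,4,6$, in agreement with [3]. The less singular terms quoted there differ from (6.2), as does the vector residue. Given the shear and sound residues, our values are forced by the Ward identities, and section 3 confirms the vector residue directly.

Multiplying (6.1) by $s$ and arguing as in section 2.4 gives the sound channel counterpart of (1.6),

$$
\frac1\pi\int_{-\infty}^\infty d\omega\;\omega\,s\,e^{-s/\Lambda^2}\rho^{tt,tt}=\lambda k^4\big[2\mathcal S+2K(\Lambda)-w\big]+o(1).
$$

Both $\mathcal S$ and $K$ cancel when this is combined with (1.6). For every CFT and every $k\neq0$,

$$
\lim_{\Lambda\to\infty}\frac1\pi\int_{-\infty}^\infty d\omega\;\omega\,e^{-s/\Lambda^2}\left[\frac{\rho^{xt,xt}}{k^2}-\frac{s\,\rho^{tt,tt}}{2\lambda k^4}\right]=\frac w2. \tag{6.3}
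$$

### 6.2 Higher moments

Fix $N\ge2$ and distinct momenta $k_0,\dots,k_N\ge0$. The $N$-th divided difference in $k^2$ at fixed $s$ annihilates polynomials of degree less than $N$. By (2.3) it removes every operator of spin less than $2N$.

The remaining operators have $\Delta\ge d-2+2N$ and come with at least $N$ extra powers of $1/s$. The divided difference of $G_i$ is therefore $O(s^{1-2N})$ up to logarithms. By (2.2),

$$
\lim_{\Lambda\to\infty}\;\sum_{j=0}^N\frac{M_{k_j}[s^mG_i]}{\prod_{l\ne j}(k_j^2-k_l^2)}=0,\qquad m=0,1,\dots,2N-3. \tag{6.4}
$$

If there is no conserved current of spin $2N$, the bound on $\Delta$ is strict and (6.4) also holds for $m=2N-2$.

There are further sum rules at a single momentum. Define

$$
G_*=(d-1)G_2-2(d-2)G_1+(d-3)G_0,
$$

and consider the null vectors $v_\pm=n\pm ie_x$, which are orthogonal to $q$. Appendix A shows that

$$
\frac12\sum_\pm G[v_\pm v_\pm,v_\pm v_\pm]=\frac{2G_*}{d-2}+7\epsilon+Y.
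$$

Each term on the left has charge $\pm4$ under rotations in the $(n,e_x)$ plane, which leave $q$ fixed. Only operators of spin at least four can contribute, and they do so with a factor $(u\cdot v_\pm)^4=k^4/s^2$. The left hand side is thus $O(s^{-3})$ up to logarithms. It is $o(s^{-3})$ if there is no conserved spin four current. It follows that

$$
M_k[G_*]\to\frac{d-2}{2}\,wk^2,\qquad M_k[s\,G_*]\to0,\qquad M_k[s^2G_*]\to0, \tag{6.5}
$$

where the last limit requires the absence of that current.

As a check, take the ideal sound pole $\rho^{tt,tt}=\pi wk^2\,{\rm sgn}(\omega)\,\delta(s+\lambda k^2)$. It saturates both (6.3) and the first rule in (6.5), as expected at small $k$.

## 7 Conclusions

Comparing spectral functions at equal invariant mass removes the vacuum and all scalar operators. What remains is the stress tensor term of the OPE, which the Ward identities fix up to $t_2$ and $t_4$. This gives one exact sum rule for each collider coefficient, at every momentum. The shear sum rule of [3] is recovered as the combination (4.3) and is extended to all $k$ by (1.6).

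The derivation assumes causality, unitarity and the validity of the OPE at large complex frequency, and nothing about long distance dynamics. A natural next step is to impose (1.4) and (5.1) on reconstructions of spectral functions from lattice data, since they relate different momenta without introducing unknown condensates.

## A Consequences of the Ward identities

Let $\hat q=q/\sqrt s$. Then $\hat q^2=-1$, $n^2=1$ and $\hat q\cdot t\cdot\hat q=\epsilon+Y$. For a pure gauge polarization, (2.6) gives

$$
G[q\xi+\xi q,\;q\xi+\xi q]=-4\,\xi^2\;q\cdot t\cdot q. \tag{A.1}
$$

**Vector channel.** Boost invariance gives $G_1=G^{xn,xn}-G^{x\hat q,x\hat q}$. Equation (A.1) with $\xi=e_x/\sqrt s$ gives $G^{x\hat q,x\hat q}=-(\epsilon+Y)$. This proves the second relation in (2.8).

Let $e^t,e^z,e^x$ be the coordinate one-forms, so that $q=-\omega e^t+ke^z$. Then

$$
e^xe^z+e^ze^x=\frac\omega k\,(e^xe^t+e^te^x)+(q\xi+\xi q),\qquad \xi=\frac{e^x}{k}.
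$$

Equations (2.6) and (A.1) yield

$$
G^{xz,xz}=\frac{\omega^2}{k^2}\big(G^{xt,xt}+2\epsilon\big)-\frac{\epsilon\omega^2+Pk^2}{k^2},
$$

which is (2.12).

**Sound channel.** Write $\delta_\perp=H_2+\lambda L$ with $L=\eta+\hat q\hat q$. From (2.6),

$$
G[h,L]=G[L,h]=-3\,{\rm tr}(ht)-2\,\hat q\cdot h\cdot t\cdot\hat q.
$$

Hence $G[H_2,L]=3\lambda Y$ and $G[L,L]=-3(\epsilon+Y)$. Expanding $2\lambda G_2=G[\delta_\perp,\delta_\perp]$ gives the third relation in (2.8).

Next set $\sigma=s/k^2$ and $\xi=(\omega e^t+ke^z)/2k^2$. Then

$$
Z\equiv\eta-(q\xi+\xi q)=\delta_\perp+\sigma\,e^te^t,
$$

and (2.6) gives

$$
G[\delta_\perp,Z]=G[Z,\delta_\perp]=-(4+\sigma)(d-2)P,\qquad G[Z,Z]=-(4+\sigma)(d-2)P+\sigma(\sigma-2)\epsilon.
$$

Expanding $\sigma^2G^{tt,tt}=G[Z-\delta_\perp,Z-\delta_\perp]$ and using $(d-2)P-2\epsilon=-w$ gives (6.1).

**Null polarization.** We have

$$
v_\pm v_\pm=-\frac{H_2}{\lambda}-\Big(e_xe_x-\frac{\delta_\perp}{d-2}\Big)\pm iH_1.
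$$

Cross terms vanish by transverse rotational symmetry, or for $d=3$ after averaging over the sign. The term in brackets lies in the shear channel and has ${\rm tr}H^2=(d-3)/(d-2)$. The average is therefore

$$
\frac{G[H_2,H_2]}{\lambda^2}+\frac{2(d-3)}{d-2}\,G_0-G[H_1,H_1].
$$

By (2.8) this equals $2G_*/(d-2)+7\epsilon+Y$.

## B Matching to $t_2$ and $t_4$

We use the known collider data [4,9]. The free scalar has $(t_2,t_4)=(0,\frac{d^2-1}2)$, for which $\mathcal C_0=\mathcal C_1=0$. The free fermion has $(t_2,t_4)=(d+1,-d-1)$, for which $\mathcal C_0=\mathcal C_2=0$. Einstein gravity has $t_2=t_4=0$.

**Free fields.** The state dependent part of $G_i$ is an integral over occupied null momenta $p$ of

$$
\frac{\mathcal N_i(p,q)}{(p+q)^2}+(q\to-q)+\text{polynomial}.
$$

Here $\mathcal N_i$ is the squared vertex, summed over spins. The stress tensor term is the part of degree two in $p$ in the expansion at large $q$.

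For the scalar, the improvement term does not contribute to $G_0$ or $G_1$, and

$$
\mathcal N_0=4p_x^2p_y^2,\qquad \mathcal N_1=p_x^2\big[(2p^z+k)^2-(2p^t+\omega)^2\big].
$$

The first has no term of degree two. The second gives $p_x^2$ at that order, which is independent of $q$. So $r_0=r_1=0$, and (2.10) gives $r_2=-\lambda/2$.

For the fermion, the vertex with two transverse indices is proportional to $\gamma^{(a}p^{b)}$. Terms proportional to the Dirac operator contribute only polynomials. Two vertices and the spin sum make $\mathcal N_0$ and $\mathcal N_2$ at least cubic in $p$. So $r_0=r_2=0$, and (2.10) gives $r_1=1/4$.

Both results agree with (2.11). This completes the case $d=3$, where there is only one parameter.

**Einstein gravity.** The perturbation $\phi=h^x{}_y$ is a massless scalar in the background (3.1). With $\phi=1$ at the boundary, and up to temperature independent counterterms,

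$$
G_0=-P-\frac1{2\kappa^2}\int d\zeta\,\zeta^{1-d}\Big[f\phi'^2+\Big(k^2-\frac{\omega^2}{f}\Big)\phi^2\Big]. \tag{B.1}
$$

The constant $-P$ is fixed at $q=0$, where $\phi=1$ is a change of coordinates.

In pure AdS the solution is $\phi=\varphi(Q\zeta)$. With $\nu=d/2$,

$$
\varphi(\chi)=\frac{\chi^\nu K_\nu(\chi)}{2^{\nu-1}\Gamma(\nu)},\qquad
J_1=\int_0^\infty\chi\,\varphi^2\,d\chi=\frac{d^2}{2(d+1)},\qquad
J_2=\int_0^\infty\chi\,\varphi'^2\,d\chi=\frac{d}{2(d+1)}. \tag{B.2}
$$

The integrals follow from $(\chi^\nu K_\nu)'=-\chi^\nu K_{\nu-1}$ and

$$
\int_0^\infty\chi^{2\nu+1}K_\mu^2\,d\chi=2^{2\nu-1}\,\frac{\Gamma(\nu+1+\mu)\,\Gamma(\nu+1-\mu)\,\Gamma(\nu+1)^2}{\Gamma(2\nu+2)}.
$$

Varying $f$ in (B.1) to first order gives

$$
G_0^T=-P+P\Big(J_2+\frac{\omega^2}{Q^2}J_1\Big)=-P-\frac{d(d-1)}{2(d+1)}P-\frac{d}{2(d+1)}Y.
$$

The constant term agrees with [2]. Comparison with (2.9) gives $A=d/(d+1)$ and $B=-2$, so that

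$$
(r_0,r_1,r_2)=\Big(-\frac d{2(d+1)},\;\frac1{2(d+1)},\;-\frac1{d^2-1}\Big).
$$

This is (2.11) at $t_2=t_4=0$. The three points are not collinear, and both sides of (2.11) are affine in $t_2,t_4$. Hence (2.11) holds in general.
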